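\documentclass[a4paper,11pt]{article}

\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\title{\sffamily\bfseries The $16$-rank of $\Q(\sqrt{-p})$ via one quadratic residue symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koymans proved that $16$ divides the class number of $\Q(\sqrt{-p})$ for a set of primes $p$ of density $1/16$. We give a short proof, with a power saving in the underlying sum over primes, by expressing the $16$-rank through a quadratic residue symbol in $\Z[\sqrt{-2}]$.
\end{abstract}

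\section{Introduction}
Let $p$ be a prime and let $h(-p)$ be the class number of $\Q(\sqrt{-p})$. Genus theory shows that the $2$-part of the class group is cyclic, so it is determined by the power of $2$ dividing $h(-p)$. The first few powers are controlled by splitting conditions. We have $4 \mid h(-p)$ exactly when $p \equiv 1 \bmod 8$, and by Barrucand and Cohn \cite{BC} we have $8 \mid h(-p)$ exactly when $p$ splits completely in the octic Galois field $\Q(\zeta_8, \sqrt{1+i})$. Cohn and Lagarias \cite{CL} conjectured that such \emph{governing fields} exist for all powers of $2$, but none has been found for $16$.

Milovic \cite{Milovic1} showed that $16 \mid h(-p)$ infinitely often. In \cite{Milovic2} he obtained a density for the $16$-rank of $\Q(\sqrt{-2p})$ with $p \equiv -1 \bmod 4$, using Vinogradov's method in the form developed in \cite{FI, FIMR}. Koymans and Milovic then treated $\Q(\sqrt{-2p})$ with $p \equiv 1 \bmod 4$ in \cite{KM2}, and $\Q(\sqrt{-p})$ under a conjecture on short character sums in \cite{KM1}. Finally Koymans \cite{Koymans} removed the conjecture and proved the following theorem.

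\begin{theorem}
\label{tMain}
The primes $p$ with $16 \mid h(-p)$ have natural density $1/16$ in the set of all primes.
\end{theorem}

The purpose of this paper is to give a simpler proof. Put
\[
e_p :=
\begin{cases}
1 & \text{if } h(-p) \equiv 0 \bmod 16, \\
-1 & \text{if } h(-p) \equiv 8 \bmod 16, \\
0 & \text{otherwise.}
\end{cases}
\]
The indicator function of $16 \mid h(-p)$ is $(|e_p| + e_p)/2$, and $|e_p|$ has mean value $1/8$ by \cite{BC} and the Chebotarev density theorem. So Theorem \ref{tMain} follows from the next result.

\begin{theorem}
\label{tCancel}
For every $\kappa > 0$ we have
\[
\sum_{p \leq X} e_p \ll_\kappa X^{1 - \frac{1}{1200} + \kappa}.
\]
\end{theorem}

The corresponding bound in \cite[Theorem 1.2]{Koymans} is $X \exp(-(\log X)^{0.1})$. We are not aware of an earlier unconditional power saving.

Like Koymans, we apply the sieve of \cite{FIMR} over $\Q(\zeta_8)$, starting from a criterion of Leonard and Williams \cite{LW}. This criterion writes $e_p$ as a quartic symbol times a Jacobi symbol. Koymans extends both factors to composite ideals and analyses them there. We instead simplify their product at the primes, before extending anything. If $w = x + iy$ is a suitably normalized element of norm $p$, with $x, y \in \Z[\sqrt{-2}]$, we show that
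\begin{equation}
\label{eIdea}
e_p = \psi(w) \leg{y}{x}_{\Q(\sqrt{-2})},
\end{equation}
where $\psi(w)$ depends only on $w$ modulo a fixed power of $2$. We take the right-hand side as our sequence. A sum of type I is then itself a bilinear form in $x$ and $y$, and one elementary estimate (Lemma \ref{lBil}) bounds the sums of both types. This replaces the analysis of type I sums in \cite[Section 5]{Koymans}, with its exceptional sets and its use of the Burgess bound. The field lowering lemmas of \cite{KM2} and the transformation rules of \cite{Milovic2} are not needed either. Apart from \cite{LW} and the general sieve, the proof of Theorem \ref{tCancel} uses only textbook algebraic number theory.

Identity (\ref{eIdea}) was suggested by the cancellation between the two factors that Koymans discovered in \cite[Section 5]{Koymans}: the Jacobi symbol that survives there has as its modulus a norm from $\Z[\sqrt{-2}]$. The symbol $(y/x)$ is an analogue of the Jacobi--Kubota symbol of Friedlander and Iwaniec, and Lemma \ref{lMult} is an analogue of \cite[Lemma 20.1]{FI}. Closest to our setting is the cubic symbol on $\Z[\zeta_3][i]$ studied by Merikoski \cite{Merikoski}, who also deduces invariance under units from twisted multiplicativity. The argument for Lemma \ref{lBil} is a standard one, see \cite[Section 21]{FI} and \cite[Section 6]{Koymans}; we include it in full.

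\section{Preliminaries}
We work inside $\CC$ and put
\[
\zeta_8 := \frac{1+i}{\sqrt 2}, \quad \lambda := i\sqrt{2}, \quad \epsilon := 1 + \sqrt{2} = 1 - i\lambda, \quad K := \Q(\lambda), \quad M := K(i) = \Q(\zeta_8).
\]
The rings $O_K = \Z[\lambda]$ and $O_M = \Z[\zeta_8]$ are principal ideal domains, with unit groups $\{\pm 1\}$ and $\langle \zeta_8, \epsilon \rangle$. We write $\sigma$ for the non-trivial automorphism of $M/K$, a bar for complex conjugation and $\Norm$ for the absolute norm. An element or ideal is \emph{odd} if it is coprime to $2$. The letter $\kappa$ denotes an arbitrarily small positive number, on which implied constants may depend.

\subsection{Quadratic and quartic reciprocity}
Let $F$ be a number field and let $\alpha, \beta \in O_F$ with $\beta$ odd. We denote the quadratic residue symbol by $(\alpha/\beta)_F$ and, if $i \in F$, the quartic one by $(\alpha/\beta)_{4,F}$. Both are zero unless $\alpha$ and $\beta$ are coprime. A symbol without subscript is a Jacobi symbol. For an extension $L/F$ and $\alpha \in O_F$, $\beta \in O_L$ we have the usual norm relations
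\begin{equation}
\label{eNorm}
\leg{\alpha}{\beta}_L = \leg{\alpha}{\Norm_{L/F}\beta}_F \quad (\beta \text{ odd}), \qquad
\leg{\beta}{\alpha}_L = \leg{\Norm_{L/F}\beta}{\alpha}_F \quad (\alpha \text{ odd}).
\end{equation}
If $p \equiv 1 \bmod 8$ is prime and $(k/p) = 1$, then $(k/p)_4$ is the sign congruent to $k^{(p-1)/4}$ modulo $p$. It equals the quartic symbol of $k$ at any prime above $p$ in $\Q(i)$ or in $M$.

Let $\mu(\cdot, \cdot)$ be the quadratic Hilbert symbol of $K$ at $\lambda$. It is symmetric and bimultiplicative, and $\mu(\alpha, -\alpha) = 1$.

\begin{theorem}
\label{t2R}
Let $\alpha, \beta \in O_K$ with $\beta$ odd.
\begin{enumerate}
\item[(i)] If $\alpha$ is odd, then $(\alpha/\beta)_K = \mu(\alpha, \beta) (\beta/\alpha)_K$. Here $\mu(\alpha, \beta) = 1$ if $\alpha$ is a square modulo $4$. In particular, $\mu(\alpha, \beta)$ depends only on $\alpha$ and $\beta$ modulo $4$.
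\item[(ii)] For fixed $\alpha \in 2O_K$, the symbol $(\alpha/\beta)_K$ depends only on $\beta$ modulo $2\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is the reciprocity law \cite[Theorem VI.8.3]{Neukirch}, together with the fact that $K(\sqrt{\alpha})/K$ is unramified at $\lambda$ if $\alpha$ is an odd square modulo $4$. For (ii) we may assume $\alpha \neq 0$. Write $\alpha = \lambda^2 \alpha_0$. The conductor of $K(\sqrt{\alpha_0})/K$ divides $4\alpha_0 = -2\alpha$, so Artin reciprocity gives the result.
\end{proof}

\begin{theorem}
\label{t4R}
The quartic symbols have the following properties.
\begin{enumerate}
\item[(i)] Let $k$ be an odd positive integer. Then $(k/\pi)_{4,\Q(i)} = (\pi/k)_{4,\Q(i)}$ for all $\pi \in 1 + 4\Z[i]$, and $(l/k)_{4,\Q(i)} = 1$ for all $l \in \Z$ coprime to $k$.
\item[(ii)] If $\alpha \in O_M$ divides $2$, then the function $w \mapsto (\alpha/w)_{4,M}$ on odd elements is periodic modulo a power of $2$.
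\end{enumerate}
\end{theorem}

\begin{proof}
For (i) see \cite[Chapter 9, \S\S 8--9]{IR}, noting that $(-1/\pi)_{4,\Q(i)} = 1$. Part (ii) is Artin reciprocity for $M(\sqrt[4]{\alpha})/M$, which is unramified away from $2$.
\end{proof}

\subsection{A fundamental domain}
Call $w \in O_M$ \emph{admissible} if
\[
w = x + iy \quad \text{with } x \in O_K \text{ odd and } y \in 2O_K.
\]
Admissible elements are odd, and a product of admissible elements is admissible. We identify $w$ with the point $(x, y) \in \CC^2$. Note that $\Norm w = |x^2 + y^2|^2$. Define
\[
\mathcal{D}(X) := \left\{(x,y) \in \CC^2 : |x^2 + y^2|^2 \leq X, \ |x - iy| \leq |x + iy| < \epsilon^4 |x - iy| \right\}.
\]

\begin{lemma}
\label{lFD}
Let $X \geq 1$.
\begin{enumerate}
\item[(i)] Every odd ideal of $O_M$ has an admissible generator, which is unique up to the group $\langle -1, \epsilon^2 \rangle$. If the ideal has norm at most $X$, then exactly two admissible generators lie in $\mathcal{D}(X)$.
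\item[(ii)] On $\mathcal{D}(X)$ we have $|x \pm iy| \leq \epsilon^2 X^{1/4}$.
\item[(iii)] For $1 \leq H \leq X^{1/4}$, there are $\ll HX^{3/4}$ points of $O_K^2$ within distance $2H$ of the boundary of $\mathcal{D}(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $w = c_0 + c_1\zeta_8 + c_2\zeta_8^2 + c_3\zeta_8^3$ is odd when $c_0 + c_1 + c_2 + c_3$ is odd, and lies in $O_K[i]$ when $c_1 + c_3$ is even. So for odd $w$, exactly one of $w$ and $\zeta_8 w$ lies in $O_K[i]$. If $w = x + iy \in O_K[i]$ is odd, exactly one of $w$ and $iw$ has odd first coordinate. If $x$ is odd, exactly one of $w$ and $\epsilon w = (x + \lambda y) + i(y - \lambda x)$ is admissible. No step affects the earlier conditions, so exactly one of the elements $\zeta_8^j \epsilon^k w$ with $0 \leq j \leq 3$ and $0 \leq k \leq 1$ is admissible. Since $-1$ and $\epsilon^{\pm 2} = 3 \mp 2\lambda i$ are admissible, the first claim of (i) follows. The second holds because multiplying $w$ by $\epsilon^2$ multiplies $|w/\sigma(w)|$ by $\epsilon^4$.

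Write $x \pm iy = \rho_\pm e^{i\phi_\pm}$. Then $\mathcal{D}(1)$ is given by $\rho_+\rho_- \leq 1$ and $\rho_- \leq \rho_+ < \epsilon^4 \rho_-$, and $\mathcal{D}(X) = X^{1/4}\mathcal{D}(1)$. This gives (ii). It also shows that the boundary of $\mathcal{D}(1)$ is covered by three smooth images of $[0,1]^3$. Hence the boundary of $\mathcal{D}(X)$ is covered by $\ll X^{3/4}H^{-3}$ balls of radius $H$. A ball of radius $3H$ contains $\ll H^4$ lattice points, which gives (iii).
\end{proof}

\subsection{A bilinear estimate}
For a number field $F$ of degree $n$, let $\mathcal{B}(T)$ be the set of elements of $O_F$ all of whose conjugates have absolute value at most $T^{1/n}$. It has $\ll T$ elements for $T \geq 1$.

\begin{lemma}
\label{lBil}
Let $1 \leq U \leq V$, and let $\alpha_w$, $\beta_z$ be complex numbers with $|\alpha_w|, |\beta_z| \leq 1$. Then
\[
S := \sum_{\substack{w \in \mathcal{B}(U) \\ w \textup{ odd}}} \ \sum_{z \in \mathcal{B}(V)} \alpha_w \beta_z \leg{z}{w}_F \ll_F U^{1 - \frac{1}{2n+4}} V^{1 + \kappa}.
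\]
\end{lemma}

\begin{proof}
The terms with $z = 0$ contribute $O(U)$, so we may assume $\beta_0 = 0$. By the unit theorem, a non-zero ideal has $\ll T^\kappa$ generators in $\mathcal{B}(T)$. Put $k := n + 2$. H\"older's inequality gives
\[
|S|^k \ll U^{k-1} \sum_w \left| \sum_z \beta_z \leg{z}{w}_F \right|^k = U^{k-1} \sum_{z \in \mathcal{B}(V^k)} \gamma_z \sum_w c_w \leg{z}{w}_F,
\]
where $|c_w| = 1$ and $\gamma_z := \sum_{z_1 \cdots z_k = z} \beta_{z_1} \cdots \beta_{z_k}$, with $z_j \in \mathcal{B}(V)$. The divisor bound for ideals and the bound for generators show that $\gamma_z \ll V^\kappa$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eCS}
|S|^{2k} \ll U^{2k-2} V^{k + 2\kappa} \sum_{w_1, w_2} \left| \sum_{z \in \mathcal{B}(V^k)} \leg{z}{w_1w_2}_F \right|.
\end{equation}
If $(w_1w_2) = \mathfrak{c}^2$ for an ideal $\mathfrak{c}$, then $\Norm \mathfrak{c} \leq U$. So there are $\ll U^{1+\kappa}$ such pairs, and for these we bound the inner sum by $O(V^k)$.

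For the other pairs the summand is a non-principal character modulo $w_1w_2$. Fix a fundamental parallelepiped $\mathcal{P}$ for $O_F$, and tile $F \otimes \mathbb{R}$ by the translates of $w_1w_2\mathcal{P}$ under $w_1w_2O_F$. The character sums to zero on each tile, and the tiles have diameter $\ll U^{2/n}$. The region defining $\mathcal{B}(V^k)$ is a fixed convex body dilated by $V^{k/n}$, and only tiles meeting its boundary contribute. Hence the inner sum is
\[
\ll U^{2/n} V^{k(n-1)/n} = (U/V)^{2/n} V^{k-1} \leq V^k/U.
\]
Inserting both bounds in (\ref{eCS}) yields $|S|^{2k} \ll U^{2k-1}V^{2k + 3\kappa}$.
\end{proof}

\section{The sieve}
\label{sSieve}
Let $a_{\mathfrak{n}}$ be complex numbers with $|a_{\mathfrak{n}}| \leq 1$, indexed by the non-zero ideals of $O_M$. The associated sums of type I and of type II are
\[
A(X, \mathfrak{d}) := \sum_{\substack{\Norm\mathfrak{n} \leq X \\ \mathfrak{d} \mid \mathfrak{n}}} a_{\mathfrak{n}}, \qquad
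B(U, V) := \sum_{\Norm\mathfrak{m} \leq U} \sum_{\Norm\mathfrak{n} \leq V} \alpha_{\mathfrak{m}} \beta_{\mathfrak{n}} a_{\mathfrak{m}\mathfrak{n}},
\]
where the coefficients satisfy $|\alpha_{\mathfrak{m}}|, |\beta_{\mathfrak{n}}| \leq 1$. Write $\Lambda$ for the von Mangoldt function on ideals. We use Vinogradov's method in the following form.

\begin{prop}
\label{pVin}
Let $0 < \theta_1, \theta_2 < 1$. Suppose that for every $\kappa > 0$
\[
A(X, \mathfrak{d}) \ll X^{1 - \theta_1 + \kappa}, \qquad B(U,V) \ll (U+V)^{\theta_2} (UV)^{1 - \theta_2 + \kappa},
\]
uniformly in $X, U, V \geq 2$, in $\mathfrak{d}$ and in the coefficients. Then for every $\kappa > 0$
\[
\sum_{\Norm\mathfrak{n} \leq X} a_{\mathfrak{n}} \Lambda(\mathfrak{n}) \ll X^{1 - \frac{\theta_1\theta_2}{2 + \theta_2} + \kappa}.
\]
\end{prop}

\begin{proof}
See \cite[Proposition 5.2]{FIMR}. It is applied to $M$ in this form in \cite[Section 3.4]{KM2}.
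\end{proof}

In Section \ref{sDef} we construct a sequence with $a_{\mathfrak{p}} = e_p$ whenever $\mathfrak{p}$ lies above a prime $p \equiv 1 \bmod 8$. These primes split completely in $M$. All other primes have $e_p = 0$, and the odd ones among them have residue degree $2$. Therefore
\[
\sum_{\Norm\mathfrak{n} \leq X} a_{\mathfrak{n}} \Lambda(\mathfrak{n}) = 4 \sum_{p \leq X} e_p \log p + O(X^{1/2} \log X).
\]
Propositions \ref{pSumI} and \ref{pSumII} verify the hypotheses of Proposition \ref{pVin} with $\theta_1 = \frac{1}{48}$ and $\theta_2 = \frac{1}{12}$. Then $\theta_1\theta_2/(2 + \theta_2) = \frac{1}{1200}$, and Theorem \ref{tCancel} follows by partial summation.

\section{Definition of the sequence}
\label{sDef}
Our only input on class numbers in this section is the following classical criterion. Its first part is due to Hasse \cite{Hasse} and its second part to Leonard and Williams \cite{LW}.

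\begin{theorem}
\label{tLW}
Let $p \equiv 1 \bmod 8$ be prime, and write $p = u^2 - 2v^2$ with positive integers $u$ and $v$. Put $g := u + v$ and $h := u + 2v$, so that $p = 2g^2 - h^2$. Then $8 \mid h(-p)$ if and only if $g \equiv 1 \bmod 4$. In that case $(g/p) = 1$ and
\[
e_p = \leg{g}{p}_4 \leg{2h}{g}.
\]
\end{theorem}

For an admissible element $w = x + iy$ we write
\[
x = a + b\lambda, \qquad y = c + d\lambda
\]
with $a, b, c, d \in \Z$. Thus $a$ is odd, while $c$ and $d$ are even. Define
\[
[w] := \leg{y}{x}_K, \qquad
\psi(w) :=
\begin{cases}
(-1)^{d/2} \leg{2 - 2\sqrt{2}}{w}_{4,M} & \text{if } b \text{ is even}, \\
0 & \text{if } b \text{ is odd}.
\end{cases}
\]
By Theorem \ref{t4R}(ii), we can fix a power $q \geq 4$ of $2$ such that $\psi(w)$ depends only on $x$ and $y$ modulo $q$. We first show that $[w]$ is twisted multiplicative.

\begin{lemma}
\label{lMult}
For admissible $w = x + iy$ and $z = \xi + i\eta$ we have
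\[
[wz] = \mu(x, \xi) [w] [z] \leg{\sigma(z)}{w}_M.
\]
\end{lemma}

\begin{proof}
We have $wz = P + iQ$ with $P := x\xi - y\eta$ and $Q := x\eta + y\xi$. A common prime factor of $x$ and $y$, or of $\xi$ and $\eta$, divides $P$ and $Q$ and makes both sides zero. So assume that both pairs are coprime. If $\eta = 0$, then $z = \xi = \pm 1$ is a square in $M$, and the claim reduces to $(\xi/x)_K = \mu(x, \xi)$. This holds by Theorem \ref{t2R}(i), so assume also that $\eta \neq 0$.

The element $\Delta := x^2 + y^2 = \Norm_{M/K} w$ is a square modulo $4$. Hence
\begin{equation}
\label{exDelta}
\leg{x}{w}_M = \leg{x}{\Delta}_K = \leg{\Delta}{x}_K = \leg{y^2}{x}_K = 1.
\end{equation}
As $x$ is coprime to $2\Delta y$, we can choose $t \in 2\Delta O_K$ such that $x_1 := x + ty$ is coprime to $\eta$. Put $y_1 := y - tx$ and $P_1 := P + tQ$. Then
\begin{equation}
\label{eThree}
xx_1 + yy_1 = \Delta, \qquad P_1 = x_1\xi - y_1\eta, \qquad x_1Q - yP_1 = \eta\Delta.
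\end{equation}
The first identity gives $(yy_1/x_1)_K = (\Delta/x_1)_K = (x_1/\Delta)_K = (x/\Delta)_K = 1$. By Theorem \ref{t2R}(ii) it follows that $(y_1/x_1)_K = (y/x_1)_K = [w]$.

We have $x_1 \equiv x \bmod 4$. Moreover, $P_1$ is congruent to $x_1\xi$ modulo $2\eta$, hence modulo $4$, and to $P$ modulo $2\Delta Q$. Theorem \ref{t2R} therefore gives
\begin{align*}
\leg{x_1}{P_1}_K &= \mu(x, -x\xi) \leg{-P_1}{x_1}_K = \mu(x, \xi) \leg{y_1\eta}{x_1}_K = \mu(x, \xi) [w] \leg{\eta}{x_1}_K, \\
\leg{Q}{P_1}_K &= \leg{Q}{P}_K = [wz], \\
\leg{\eta}{P_1}_K &= \leg{\eta}{x_1\xi}_K = [z] \leg{\eta}{x_1}_K, \\
\leg{\Delta}{P_1}_K &= \leg{P}{\Delta}_K = \leg{P}{w}_M = \leg{\sigma(z)}{w}_M.
\end{align*}
The very last equality uses $P = x\sigma(z) + i\eta w$ and (\ref{exDelta}). By the third identity in (\ref{eThree}), the product of the first two lines equals the product of the last two. Since $[w]$ and $(\eta/x_1)_K$ are $\pm 1$, the lemma follows.
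\end{proof}

\begin{lemma}
\label{lUnit}
All admissible generators $w$ of an odd ideal give the same value of $\psi(w)[w]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lFD}(i) it is enough to consider multiplication by $-1$ and by $\nu := -\epsilon^2 = -3 + 2\lambda i$. Clearly $\psi(-w) = \psi(w)$. If this value is non-zero, then $b$ is even, so $x\bar{x} \equiv 1 \bmod 4$ and $[-w] = (-1/x\bar{x})[w] = [w]$.

The coordinates of $\nu w$ are congruent to $(x, y + 2\lambda)$ modulo $4$, so $\psi(\nu w) = -\psi(w)$. By (\ref{eNorm}) we have $[\nu] = (2\lambda/3)_K = (8/3) = -1$. Since $\mu(-3, x) = 1$ and $\nu$ is a unit, Lemma \ref{lMult} gives $[\nu w] = -[w]$.
\end{proof}

We may now define
\begin{equation}
\label{ean}
a_{\mathfrak{n}} :=
\begin{cases}
\psi(w)[w] & \text{if } \mathfrak{n} = (w) \text{ with } w \text{ admissible}, \\
0 & \text{if } \mathfrak{n} \text{ is not odd}.
\end{cases}
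\end{equation}
To compare this with Theorem \ref{tLW}, we attach to an admissible $w$ the integers
\[
m := x\bar{x}, \quad n := y\bar{y}, \quad u := m + n, \quad r := ac + 2bd, \quad s := bc - ad.
\]
Both $r$ and $s$ are even, and $4 \mid n$. From $x\bar{y} = r + s\lambda$ we obtain
\begin{equation}
\label{eus}
mn - r^2 = 2s^2, \quad |w|^2 = u + 2s\sqrt{2}, \quad |\sigma(w)|^2 = u - 2s\sqrt{2}, \quad \Norm w = u^2 - 8s^2.
\end{equation}
The next lemma is the key step. It merges a quartic symbol and a Jacobi symbol into $[w]$.

\begin{lemma}
\label{lKey}
Let $w$ be admissible of prime norm $p$, with $b$ even and $s > 0$. Then $(s/p) = 1$ and
\[
\leg{s}{p}_4 \leg{s}{u} = [w].
\]
\end{lemma}

\begin{proof}
Since $p = u^2 - 8s^2$ is prime, the integers $p$, $u$ and $s$ are pairwise coprime. Also $u \equiv 1 \bmod 4$ and $p \equiv 1 \bmod 8$. Let $s_0$ be the odd part of $s$. Then $(s/p) = (s_0/p) = (p/s_0) = 1$.

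The polynomial $m + 2rt + nt^2$ is non-zero modulo each prime dividing $s_0$, because $m + n = u$. It thus has at most two roots modulo such a prime. So we can choose an even integer $t$ for which
\[
m_1 := m + 2rt + nt^2
\]
is coprime to $s_0$. Note that $m_1$ is the norm of $x_1 := x + ty = a_1 + b_1\lambda$. Here $a_1$ is odd and $b_1$ is even, so $m_1 = a_1^2 + 2b_1^2 \equiv 1 \bmod 8$.

The Gaussian integer $\pi := m - n + 2ri$ has norm $p$ and is $1$ modulo $4$. Put $\gamma := (m + rt) + (r + nt)i$. Expanding and using $mn - r^2 = 2s^2$, we find
\[
m_1\pi = \gamma^2 + 2s^2(t - i)^2, \qquad m_1u = \gamma\bar{\gamma} + 2s^2(t^2 + 1).
\]
Theorem \ref{t4R}(i) and (\ref{eNorm}) now give
\[
\leg{s_0}{p}_4 = \leg{\pi}{s_0}_{4,\Q(i)} = \leg{m_1\pi}{s_0}_{4,\Q(i)} = \leg{\gamma}{s_0}_{\Q(i)} = \leg{\gamma\bar{\gamma}}{s_0} = \leg{m_1u}{s_0} = \leg{s_0}{m_1u}.
\]
For the prime $2$ we argue as Dirichlet did. Since $2 \equiv (u/2s)^2 \bmod p$, we have
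\[
\leg{2}{p}_4 = \leg{2su}{p} = \leg{p}{u} = \leg{-2}{u} = \leg{2}{m_1u}.
\]
Together these formulas show that $(s/p)_4 (s/u) = (s/m_1)$.

Finally $s = b_1y - dx_1$, so (\ref{eNorm}) and Theorem \ref{t2R}(ii) give
\[
\leg{s}{m_1} = \leg{s}{x_1}_K = \leg{b_1}{m_1} \leg{y}{x_1}_K = \leg{b_1}{m_1} [w].
\]
In particular $(b_1/m_1) \neq 0$. As $m_1 \equiv a_1^2 \bmod 4b_1$, this symbol equals $1$.
\end{proof}

For example, $x = 3 + 2\lambda$ and $y = -2\lambda$ give $u = 25$, $s = 6$ and $p = 337$, and both sides in Lemma \ref{lKey} equal $-1$. We can now prove (\ref{eIdea}).

\begin{lemma}
\label{lAgree}
If $\mathfrak{p}$ is a prime of $O_M$ above $p \equiv 1 \bmod 8$, then $a_{\mathfrak{p}} = e_p$.
\end{lemma}

\begin{proof}
Take an admissible generator $w \in \mathcal{D}(p)$ of $\mathfrak{p}$. Then $s \geq 0$ by (\ref{eus}), and $s \neq 0$ since $p$ is not a square. We apply Theorem \ref{tLW} with $v = 2s$. We have $g = u + 2s \equiv 1 + 2b^2 \bmod 4$. So if $b$ is odd, then $e_p = 0 = a_{\mathfrak{p}}$.

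Let $b$ be even. Then $u \equiv g \equiv 1 \bmod 4$, and $g = u + 2s$ gives $(s_0/ug) = (ug/s_0) = 1$ and $(2/ug) = (-1)^{s/2}$. It follows that $(s/ug) = (-1)^{s/2}$. Since $2h \equiv 4s \bmod g$ and $s \equiv d \bmod 4$, we get
\[
\leg{2h}{g} = \leg{s}{g} = (-1)^{d/2} \leg{s}{u}.
\]
On the other hand, $w$ divides $w\bar{w} = u + 2s\sqrt{2}$. Hence $g \equiv (2 - 2\sqrt{2})s \bmod w$, and
\[
\leg{g}{p}_4 = \leg{2 - 2\sqrt{2}}{w}_{4,M} \leg{s}{p}_4.
\]
Multiplying the two formulas and using Lemma \ref{lKey}, we obtain $e_p = \psi(w)[w]$.
\end{proof}

\section{Sums of type I}
\label{sSumI}
Here we apply Lemma \ref{lBil} over $K$, with the two coordinates of $w$ as the variables.

\begin{prop}
\label{pSumI}
Uniformly in the non-zero ideal $\mathfrak{d}$, the sequence (\ref{ean}) satisfies
\[
A(X, \mathfrak{d}) \ll X^{1 - \frac{1}{48} + \kappa}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lFD}(i),
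\[
A(X, \mathfrak{d}) = \frac{1}{2} \sum_{\substack{x + iy \in \mathfrak{d} \text{ admissible} \\ (x,y) \in \mathcal{D}(X)}} \psi(x + iy) \leg{y}{x}_K.
\]
We split this into $O(1)$ sums by fixing $x$ and $y$ modulo $q$. This takes care of admissibility and makes $\psi$ constant. The indicator function of $x + iy \in \mathfrak{d}$ is the average of $\chi(x)\chi(iy)$ over the additive characters $\chi$ of $O_M/\mathfrak{d}$. It is therefore enough to bound
\[
\sum_{\substack{(x,y) \in O_K^2 \cap \mathcal{D}(X) \\ x \text{ odd}}} \alpha_x \beta_y \leg{y}{x}_K
\]
for arbitrary coefficients with $|\alpha_x|, |\beta_y| \leq 1$.

By Lemma \ref{lFD}(ii) we have $x, y \ll X^{1/4}$. Put $H := X^{11/48}$ and cover the range of $x$ by $\ll X^{1/2}H^{-2}$ disjoint squares of side $H$. For $x$ in the square with centre $x_0$, replace the condition $(x,y) \in \mathcal{D}(X)$ by $(x_0, y) \in \mathcal{D}(X)$. This only affects points within distance $2H$ of the boundary, so by Lemma \ref{lFD}(iii) the total error is $\ll HX^{3/4}$.

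On each square the variables are now separated. Lemma \ref{lBil}, with $F = K$ and $U = V$ a constant multiple of $X^{1/2}$, bounds the contribution of a square by $O(X^{15/16 + \kappa})$. Altogether
\[
A(X, \mathfrak{d}) \ll HX^{\frac{3}{4}} + X^{\frac{1}{2}} H^{-2} X^{\frac{15}{16} + \kappa} \ll X^{\frac{47}{48} + \kappa}. \qedhere
\]
\end{proof}

\section{Sums of type II}
\label{sSumII}
It remains to apply Lemma \ref{lBil} over $M$.

\begin{prop}
\label{pSumII}
Uniformly in the coefficients, the sequence (\ref{ean}) satisfies
\[
B(U,V) \ll (U+V)^{\frac{1}{12}} (UV)^{1 - \frac{1}{12} + \kappa}.
\]
\end{prop}

\begin{proof}
The definition of $B(U,V)$ is symmetric, so we may assume $U \leq V$. Only odd ideals contribute. Choose an admissible generator $w = x + iy \in \mathcal{D}(U)$ for each $\mathfrak{m}$, and an admissible generator $z = \xi + i\eta \in \mathcal{D}(V)$ for each $\mathfrak{n}$. Lemma \ref{lFD}(ii) shows that $w \in \mathcal{B}(\epsilon^8U)$ and $\sigma(z) \in \mathcal{B}(\epsilon^8V)$. The product $wz$ is an admissible generator of $\mathfrak{m}\mathfrak{n}$, so Lemma \ref{lMult} gives
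\[
a_{\mathfrak{m}\mathfrak{n}} = \psi(wz) \mu(x, \xi) [w] [z] \leg{\sigma(z)}{w}_M.
\]
We split into $O(1)$ sums by fixing $x$, $y$, $\xi$ and $\eta$ modulo $q$, which makes $\psi(wz)\mu(x, \xi)$ constant. The factors $[w]$ and $[z]$ go into the coefficients. Lemma \ref{lBil}, with $F = M$ and variables $w$ and $\sigma(z)$, then yields $B(U,V) \ll U^{11/12}V^{1+\kappa}$, which implies the stated bound.
\end{proof}

As explained in Section \ref{sSieve}, this completes the proof of Theorem \ref{tCancel}, and hence of Theorem \ref{tMain}.

\begin{thebibliography}{99}

\bibitem{BC}
P. Barrucand and H. Cohn, Note on primes of type $x^2 + 32y^2$, class number, and residuacity, \emph{J. Reine Angew. Math.} 238 (1969), 67--70.

\bibitem{CL}
H. Cohn and J. C. Lagarias, On the existence of fields governing the $2$-invariants of the classgroup of $\Q(\sqrt{dp})$ as $p$ varies, \emph{Math. Comp.} 41 (1983), 711--730.

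\bibitem{FI}
J. Friedlander and H. Iwaniec, The polynomial $X^2 + Y^4$ captures its primes, \emph{Ann. of Math.} 148 (1998), 945--1040.

\bibitem{FIMR}
J. B. Friedlander, H. Iwaniec, B. Mazur and K. Rubin, The spin of prime ideals, \emph{Invent. Math.} 193 (2013), 697--749. Erratum: 202 (2015), 923--925.

\bibitem{Hasse}
H. Hasse, \"Uber die Klassenzahl des K\"orpers $P(\sqrt{-p})$ mit einer Primzahl $p \equiv 1 \bmod 2^3$, \emph{Aequationes Math.} 3 (1969), 165--169.

\bibitem{IR}
K. Ireland and M. Rosen, \emph{A Classical Introduction to Modern Number Theory}, second edition, Springer, 1990.

\bibitem{Koymans}
P. Koymans, The $16$-rank of $\Q(\sqrt{-p})$, \emph{Algebra Number Theory} 14 (2020), 37--65. Statements and sections are quoted from arXiv:1809.07167.

\bibitem{KM1}
P. Koymans and D. Milovic, Spins of prime ideals and the negative Pell equation $x^2 - 2py^2 = -1$, \emph{Compos. Math.} 155 (2019), 100--125.

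\bibitem{KM2}
P. Koymans and D. Milovic, On the $16$-rank of class groups of $\Q(\sqrt{-2p})$ for primes $p \equiv 1 \bmod 4$, \emph{Int. Math. Res. Not.} 2019, no.~23, 7406--7427. Sections are quoted from arXiv:1705.05505.

\bibitem{LW}
P. A. Leonard and K. S. Williams, On the divisibility of the class numbers of $\Q(\sqrt{-p})$ and $\Q(\sqrt{-2p})$ by $16$, \emph{Canad. Math. Bull.} 25 (1982), 200--206.

\bibitem{Merikoski}
J. Merikoski, A cubic analogue of the Friedlander--Iwaniec spin over primes, arXiv:2012.05675.

\bibitem{Milovic1}
D. Milovic, The infinitude of $\Q(\sqrt{-p})$ with class number divisible by $16$, \emph{Acta Arith.} 178 (2017), 201--233.

\bibitem{Milovic2}
D. Milovic, On the $16$-rank of class groups of $\Q(\sqrt{-8p})$ for $p \equiv -1 \bmod 4$, \emph{Geom. Funct. Anal.} 27 (2017), 973--1016.

\bibitem{Neukirch}
J. Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

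\end{thebibliography}

\end{document}
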